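\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem*{defn}{Definition}
\newtheorem{exam}{Example}[section]
\newtheorem{resprob}{Research Problem}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand\eset{\varnothing}
\newcommand\bQ{\mathbf{Q}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\bbE{\mathbb{E}}
\newcommand\bbR{\mathbb{R}}

\begin{document}

\title{Perpendicular Dissections by One Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph with real gains on its edges prescribes hyperplanes perpendicular to the lines that join $n$ reference points in $d$-space. Zaslavsky proved that, for generic reference points, the intersections of these hyperplanes are governed by the balanced edge sets of the graph. We give a short proof of his theorem, for arbitrary gains and in every dimension. Each intersection is decided by a single determinant, and one substitution turns that determinant into either $1$ or a monic quadratic. The same equations say exactly which reference points are generic.
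\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Mark points $Q_1,\dots,Q_n$ in Euclidean space $\bbE^d$ and erect finitely many hyperplanes, each perpendicular to one of the lines $Q_iQ_j$. Which of the hyperplanes meet, and in what dimension? The basic case is that of the $\binom n2$ perpendicular bisectors. Good and Tideman \cite{GT} found that for generic points these create
\[
\sum_{i=0}^d |s(n,n-i)|
\]
regions, where $s(n,k)$ denotes a Stirling number of the first kind. Their subject was elections: if the points are candidates and each voter ranks them by distance from her own position, the regions correspond to the strict rankings that can occur.

Zaslavsky \cite{PDS} answered the question for all hyperplanes of the form
\[
\|P-Q_i\|^2-\|P-Q_j\|^2=r,
\]
where the constants $r$ are fixed first and the points are then chosen generically. He recorded each hyperplane as an edge $ij$ with label $r$ and showed in his main theorem \cite[Theorem 5.1]{PDS} how to read the intersections from this labelled graph. The proof takes eight lemmas. It passes to projective space, deforms the reference points until the ideal points of the lines $Q_iQ_j$ are as independent as possible, dualizes by a polarity, returns to affine space by an induction on forests, and removes the remaining concurrences by a second deformation.

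We prove the same theorem by evaluating one determinant. In outline: when the labels on an edge set are consistent, we choose a root in each component, and the intersection is then given by one linear equation for each remaining vertex. The solution set is as predicted whenever the largest leading minor of this system is nonzero. That minor is a polynomial in the reference points, so it suffices to find one place where it does not vanish. We are free to choose a degenerate place, with all the roots at the origin, and there the minor can be read off. Neither deformation is needed, nor the induction, nor anything at infinity. Apart from elementary algebra we use only the fact that a nonzero real polynomial is nonzero on an open, dense set.

Several ingredients have appeared before. That inconsistent labels force a void intersection is observed in \cite[Lemma 5.2]{PDS}, and our quadratic is an algebraic counterpart of the step in \cite[Lemma 5.8]{PDS} that moves a reference point off a quadric. The rows of our matrix come from the classical lifting $Q\mapsto(Q,\|Q\|^2)$; see \cite{ES} and \cite[\S 9]{PDS}. For bisectors there are short treatments by way of this lifting. Stanley \cite[\S\S 2, 5]{Stan} states without proof that generic points have the required independence, while Kamiya, Takemura, and Tokushige \cite[\S 2]{KTT}, reporting work of Kamiya and Takemura, take that independence as their definition of genericity. The argument closest to ours is Bodini's \cite[Lemmas 2.2 and 2.3]{Bod}, for bisectors of random points on a sphere. He too shows that a minor is not identically zero by putting all the roots at one point. These three treatments have no constants $r$, and the only earlier proof of the full theorem known to us is Zaslavsky's. What we add is that a single minor covers both the nonvoid and the void intersections, and that the constants, whatever they are, cannot affect the leading term after the substitution.

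As in the proofs of \cite{PDS}, a property is called \emph{generic} if it holds on an open, dense set of $n$-tuples of points. Sections \ref{gg} and \ref{main} contain the whole proof. Section \ref{gp} restates the result in terms of semilattices and identifies the exceptional $n$-tuples.

\section{Gain graphs and their perpendiculars}\label{gg}

We follow the terminology of \cite{PDS}. A \emph{real, additive gain graph} $\Phi$ is a finite graph on the vertex set $\{1,\dots,n\}$, with multiple edges allowed but no loops, in which each edge $e$ with endpoints $i,j$ carries real \emph{gains} $\phi(e;i,j)=-\phi(e;j,i)$. The gain of a walk is the sum of the gains of its edges, read in the direction of travel. An edge set $S$ is \emph{balanced} if each of its circles (simple closed paths) has gain $0$. In that case every closed walk in $S$ has gain $0$, since it splits at repeated vertices into circles and edges traversed forth and back. We write $\pi(S)$ for the partition of the vertices into the connected components of $S$, isolated vertices included, and $c(S)$ for the number of components.

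Identify $\bbE^d$ with $\bbR^d$. Given \emph{reference points} $\bQ=(Q_1,\dots,Q_n)$, the \emph{Pythagorean coordinates} of a point $P$ are
\begin{equation}\label{Epsi}
\begin{aligned}
\psi_{ij}(P)&=\|P-Q_i\|^2-\|P-Q_j\|^2\\
&=-2P\cdot(Q_i-Q_j)+\|Q_i\|^2-\|Q_j\|^2.
\end{aligned}
\end{equation}
To an edge $e$ with endpoints $i,j$ we assign the set
\[
h(e)=\{P\in\bbE^d:\psi_{ij}(P)=\phi(e;i,j)\}.
\]
When the reference points are distinct, $h(e)$ is a hyperplane perpendicular to $Q_iQ_j$, and these hyperplanes make up the \emph{Pythagorean arrangement} $\cH(\Phi;\bQ)$. For an edge set $S$ put $h(S)=\bigcap_{e\in S}h(e)$, with $h(\eset)=\bbE^d$.

\section{Generic perpendiculars}\label{main}

The following is Zaslavsky's theorem \cite[Theorem 5.1]{PDS}. His hypothesis $n>d$ will not be needed.

\begin{thm}\label{T}
Let $d\geq1$ and let $\Phi$ be a real, additive gain graph on $\{1,\dots,n\}$. For all $\bQ$ outside the zero set of a nonzero polynomial, and hence on an open, dense subset of $(\bbE^d)^n$, the reference points are distinct and have these properties.
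\begin{enumerate}
\item[(a)] Let $S$ be an edge set with $n-m$ components. If $S$ is balanced and $m\leq d$, then $h(S)$ is a nonvoid flat of dimension $d-m$. In every other case $h(S)=\eset$.
\item[(b)] Edge sets $S_1$ and $S_2$ satisfy $h(S_1)=h(S_2)\neq\eset$ if and only if $S_1\cup S_2$ is balanced, $\pi(S_1)=\pi(S_2)$, and this partition has at least $n-d$ blocks.
\end{enumerate}
\end{thm}

There are two lemmas. The first writes down equations for $h(S)$ and the second shows that their determinant is not identically zero.

Given a balanced set $S$ with $n-m$ components, choose a \emph{root} in each component. To simplify notation while $S$ is fixed, number the vertices so that the nonroots are $1,\dots,m$. For any vertex $i$, let $i'$ be the root of its component and let $g_i$ be the gain of a path in $S$ from $i$ to $i'$. None of this depends on $\bQ$.

\begin{lem}\label{Leq}
If $S$ is unbalanced, $h(S)$ is void. If $S$ is balanced, $h(S)$ is the solution set of
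\begin{equation}\label{Esys}
\psi_{ii'}(P)=g_i\qquad(i=1,\dots,m).
\end{equation}
\end{lem}

\begin{proof}
Let $P\in h(S)$. Since $\psi_{ij}+\psi_{jk}=\psi_{ik}$, every walk in $S$ from $i$ to $j$ has gain $\psi_{ij}(P)$. Thus $S$ is balanced and $P$ satisfies \eqref{Esys}.

Conversely, let $S$ be balanced and let $P$ satisfy \eqref{Esys}. The equation $\psi_{ii'}(P)=g_i$ also holds at a root, where it reads $0=0$. If $e\in S$ has endpoints $i,j$, then $i'=j'$ and, by balance,
\[
\phi(e;i,j)=g_i-g_j=\psi_{ii'}(P)-\psi_{jj'}(P)=\psi_{ij}(P).\qedhere
\]
\end{proof}

By \eqref{Epsi}, the system \eqref{Esys} says that the vector $(-2P,1)$ lies in the kernel of the $m\times(d+1)$ matrix $M_S$ whose $i$th row is
\[
\bigl(\,Q_i-Q_{i'},\ \ \|Q_i\|^2-\|Q_{i'}\|^2-g_i\,\bigr).
\]
Let $\Delta_S$ be the upper left minor of $M_S$ of order $\min(m,d+1)$, with $\Delta_S=1$ if $m=0$. It is a polynomial in the coordinates of $\bQ$, defined whether or not the points are distinct.

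\begin{lem}\label{Ldet}
$\Delta_S$ is not the zero polynomial.
\end{lem}

\begin{proof}
Let $u_1,\dots,u_d$ be the standard basis of $\bbR^d$. Put the reference point of every root at the origin and take $Q_i=u_i$ for $i\leq\min(m,d)$. If $m\leq d$, then $\Delta_S=1$. If $m>d$, take also $Q_{d+1}=tu_1$. Subtracting $t$ times the first row from the last gives
\[
\Delta_S=\det\begin{pmatrix}
u_1&1-g_1\\
\vdots&\vdots\\
u_d&1-g_d\\
tu_1&t^2-g_{d+1}
\end{pmatrix}
=t^2-(1-g_1)t-g_{d+1},
\]
which is nonzero for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
By Lemma \ref{Ldet},
\[
D=\prod_{i<j}\|Q_i-Q_j\|^2\prod_{S\text{ balanced}}\Delta_S
\]
is a nonzero polynomial. Let $D(\bQ)\neq0$. Then the reference points are distinct.

(a) By Lemma \ref{Leq} we may assume that $S$ is balanced. If $m\leq d$, then $\Delta_S\neq0$ shows that the $m$ vectors $Q_i-Q_{i'}$ are linearly independent, so the solutions of \eqref{Esys} form a nonvoid flat of dimension $d-m$. If $m>d$, it shows that $M_S$ has zero kernel, so there are no solutions.

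(b) Put $U=S_1\cup S_2$, so that $h(U)=h(S_1)\cap h(S_2)$. Nested flats of equal dimension coincide. Hence $h(S_1)=h(S_2)\neq\eset$ if and only if $h(U)$, $h(S_1)$, and $h(S_2)$ are nonvoid and have equal dimensions. By (a), this means that $U$ is balanced and
\[
c(U)=c(S_1)=c(S_2)\geq n-d.
\]
As $\pi(U)$ is the finest common coarsening of $\pi(S_1)$ and $\pi(S_2)$, the two equalities hold exactly when $\pi(S_1)=\pi(S_2)$.
\end{proof}

\begin{defn}[{\cite[\S 5]{PDS}}]
Distinct reference points with properties (a) and (b) are said to have \emph{general position with respect to $\Phi$}.
\end{defn}

\section{Flats and general position}\label{gp}

\subsection{The intersection semilattice}

Let $\cL$ be the set of nonvoid flats $h(S)$, ordered by reverse inclusion. A \emph{balanced flat} of $\Phi$ is a balanced edge set $S$ to which no edge can be added without destroying balance or changing $\pi(S)$. Its \emph{rank} is $n-c(S)$. Here is the form of the theorem that is used for counting faces in \cite[\S\S 10--11]{PDS}.

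\begin{cor}\label{Clat}
If $\bQ$ has general position with respect to $\Phi$, then $S\mapsto h(S)$ is an isomorphism from the poset of balanced flats of rank at most $d$, ordered by inclusion, onto $\cL$.
\end{cor}

\begin{proof}
For $s\in\cL$, the largest edge set with intersection $s$ is $\{e:h(e)\supseteq s\}$, and these sets are ordered by inclusion just as $\cL$ is by reverse inclusion. They are the sets $S$ for which $h(S)\neq\eset$ and $h(S\cup\{e\})\neq h(S)$ whenever $e\notin S$. By (a), the first condition says that $S$ is balanced with $n-c(S)\leq d$. By (b), the second then says that $S$ is a balanced flat.
\end{proof}

\subsection{The exceptional reference points}

The condition $D(\bQ)\neq0$ asks for more than is necessary, since it singles out particular minors. For an exact criterion, give each edge $e$, with its endpoints $i,j$ in either order, the vectors
\[
v(e)=Q_i-Q_j,\qquad
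\hat v(e)=\bigl(v(e),\ \|Q_i\|^2-\|Q_j\|^2-\phi(e;i,j)\bigr).
\]
Thus $P\in h(e)$ if and only if $\hat v(e)\cdot(-2P,1)=0$.

\begin{prop}\label{Pgp}
Distinct reference points have general position with respect to $\Phi$ if and only if
\begin{enumerate}
\item[(i)] the vectors $v(e)$, $e\in F$, are linearly independent for every forest $F$ in $\Phi$ with at most $d$ edges, and
\item[(ii)] the vectors $\hat v(e)$, $e\in F$, are linearly independent for every forest $F$ in $\Phi$ with $d+1$ edges.
\end{enumerate}
\end{prop}

This refines the sufficient condition of \cite[Proposition 6.2]{PDS}. For bisectors, (i) and (ii) correspond to hypotheses (A1) and (A2) of \cite[\S 2]{KTT}.

\begin{proof}
Assume (i) and (ii). Let $S$ be balanced with $n-m$ components and let $F$ be a maximal forest in $S$, so that $|F|=m$. Choosing the paths to the roots within $F$, we see from Lemma \ref{Leq} that $h(S)=h(F)$. If $m\leq d$, this is a flat of dimension $d-m$ by (i). If $m>d$, it is void by (ii), applied to any $d+1$ edges of $F$. Unbalanced sets have void intersection in any case. So (a) holds, and we deduced (b) from (a) alone.

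Conversely, assume (a). A forest is balanced, so if it has $m\leq d$ edges its hyperplanes meet in codimension $m$. This gives (i). In a forest with $d+1$ edges, the first $d$ vectors $\hat v(e)$ are therefore independent and their hyperplanes share a point $P$. Were the last vector a combination of these, the last hyperplane would contain $P$ as well, contrary to (a).
\end{proof}

In particular, the set of all $\bQ$ in general position with respect to $\Phi$ is open as well as dense. It follows that distinct points have general position exactly when small displacements of them leave the dimension of every $h(S)$ unchanged. So Theorem \ref{T} also holds when genericity is understood as stability, as it is in the introduction of \cite{PDS}. Moreover, the ``ideal general position'' of that paper amounts to (i) for the complete graph. It too is generic, by Theorem \ref{T} applied to $K_n$ with zero gains.

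The gains enter only through (ii), and a change of scale is enough to avoid any coincidence they cause.

\begin{cor}\label{Cscale}
Let $\Phi$ have $N$ forests with $d+1$ edges. Suppose $\bQ$ has general position with respect to the same graph with all gains zero. Then $\lambda\bQ$ has general position with respect to $\Phi$ for all but at most $N$ values of $\lambda>0$.
\end{cor}

\begin{proof}
Condition (i) depends on neither the gains nor $\lambda$. For a forest with $d+1$ edges, the determinant of the vectors $\hat v(e)$ at $\lambda\bQ$ has the form $\lambda^d(A\lambda^2-B)$, by linearity in the last column. Here $A$ is the determinant at $\bQ$ with zero gains, so $A\neq0$ and there is at most one positive root.
\end{proof}

\begin{exam}\label{X}
Exceptional scales do occur. Let $d=1$ and let $\Phi$ be a path of two edges with $\phi(e;1,2)=\phi(f;3,2)=1$. At $\bQ=(x,0,y)$ the determinant in (ii) is
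\[
\det\begin{pmatrix}x&x^2-1\\ y&y^2-1\end{pmatrix}=(y-x)(xy+1).
\]
Thus $(\lambda,0,-\lambda)$ has general position for every $\lambda>0$ except $\lambda=1$, where $h(e)=h(f)=\{0\}$.
\end{exam}

\section{Further research}\label{open}

In \cite[\S 13.4]{PDS} Zaslavsky asks for a notion of genericity over other fields that does not depend on a topology. For the bilinear form $\sum x_ky_k$ over an infinite field of characteristic other than $2$, the condition $D(\bQ)\neq0$ serves. The only change in the proof is that $t$ in Lemma \ref{Ldet} is chosen to avoid the roots of the quadratic.

Proposition \ref{Pgp} gives an algebraic answer to his request, in \cite[\S 13.1]{PDS}, for a description of the generic reference points. We have not studied the geometry of the exceptional set. Example \ref{X} suggests a first question.

\begin{resprob}
For which forests with $d+1$ edges, and for which gains, is the determinant of the vectors $\hat v(e)$ an irreducible polynomial in the reference points?
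\end{resprob}

\end{document}
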